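# Charge transfer forces conduction: a Friedel rule beyond Fermi liquids and the conductance of a C₆₀ device

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a relation between the charge on a molecule and its scattering matrix that holds for arbitrary interactions within the molecule and any number of channels. Even when scattering at the Fermi level is inelastic, the one-electron scattering matrix is a convex combination of unitary matrices that each obey the Friedel sum rule, provided the charge has no static fluctuations. This gives an optimal lower bound on the zero-temperature conductance for any pair of wide-band contacts. A symmetrically contacted C₆₀ LUMO shell with three electrons and no frozen moment conducts at least $\tfrac34\times 2e^2/h$, whatever its Coulomb, Hund and Jahn–Teller couplings. A gate can switch it off only near an even electron number.

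PACS: 73.63.-b, 72.80.Rj, 71.10.Hf

The current through a single molecule depends strongly on the charge it takes from its electrodes. In a density functional study of C₆₀ between Al contacts, Taylor, Guo and Wang [1] found that three electrons enter the lowest unoccupied molecular orbital (LUMO) and give a conductance of $2.2G_0$, where $G_0=2e^2/h$. Removing them with a gate reduced the current about twentyfold. These authors proposed that conduction by charge transfer is a general mechanism. Their evidence was a mean-field calculation for one geometry, whereas a partly filled C₆₀ shell can be strongly correlated.

For interacting electrons, the established link between charge and conduction is the Friedel sum rule [2], which has been applied to atomic contacts and to Kohn–Sham conductances [3]. It has been extended to local-moment and "non-Landau" phases [4], but these versions still need elastic scattering at the Fermi level. That assumption fails in overscreened states, for which results have been obtained model by model [5]. C₆₀ is itself an example: De Leo and Fabrizio [6] found non-Fermi-liquid ground states at three electrons. Does the transferred charge guarantee conduction when the nature of the ground state is unknown? We show that it does, by replacing the sum rule with an inequality that needs no Fermi-liquid or conformal-invariance assumption.

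The device is a molecule coupled to wide-band electrodes. We set $\hbar=v_F=k_B=1$ and $E_F=0$, and unfold each channel so that $x<0$ is incoming and $x>0$ outgoing:

$$
H=-i\int\psi^\dagger\partial_x\psi\,dx+\psi^\dagger(0)\eta+\eta^\dagger\psi(0)+H_{\rm mol},\qquad \eta=Wd. \tag{1}
$$

Here $d$ is the vector of orbital operators and $W$ is the contact matrix. The molecule has finitely many states, and may include local spins and vibrations truncated at any level. We require an integer-valued molecular charge $N$ that commutes with $H_{\rm mol}$, is lowered by one by $\eta_1,\dots,\eta_m$, and commutes with the other $\eta_a$. The number of spin-up electrons is the main example. Apart from this, $H_{\rm mol}$ is any Hermitian operator of even fermion parity.

Let $\Omega$ be any $T\to0$ limit of thermal states, with $H\Omega=0$ and $H\ge0$ [7]. Let $\Pi_0$ project on zero energy, and define

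$$
q=\langle N\rangle,\qquad z=\langle \exp(2\pi i\,\Pi_0N\Pi_0)\rangle .
$$

We call the charge *sharp* if $\langle N(\tau)N(0)\rangle\to q^2$ at long imaginary times. Then $\Pi_0N\Omega=q\Omega$, so $z=e^{2\pi iq}$. Sharpness excludes only static fluctuations, such as those of an unscreened spin. It allows arbitrarily slow decay of correlations.

The one-electron scattering matrix is the $m\times m$ block of $\mathcal S(\varepsilon)=1-iWG^R(\varepsilon)W^\dagger$, where $G^R$ is the exact molecular Green's function. We do not assume that it is continuous. We show below that every weak limit of $\mathcal S(\varepsilon/\ell)$ as $\ell\to\infty$ is a constant matrix, and $S$ denotes any such limit. Our main result is that, for all unitary $m\times m$ matrices $U$ and $V$,

$$
\sum_{j=1}^m\arccos\mathrm{Re}\,(U^\dagger SV)_{jj}\;\ge\;\arccos\mathrm{Re}\,[\,z\det(U^\dagger V)\,]. \tag{2}
$$

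This holds whether or not the charge is sharp. For a sharp charge it implies

$$
S\in\text{convex hull of }\{S'\in \mathrm U(m):\det S'=e^{2\pi iq}\}. \tag{3}
$$

The derivation uses the incoming and outgoing fields $\phi(x)=\psi(0^-,t=-x)$ and $\chi(x)=\psi(0^+,t=-x)$, defined for all real $x$. Free propagation and the jump condition $\psi(0^+)=\psi(0^-)-i\eta$ give three properties. We write $\phi^\#$ for $\phi$ or $\phi^\dagger$.

(a) $\phi=\psi$ for $x<0$, $\chi=\psi$ for $x>0$, and time evolution translates both. Each is therefore a free Fermi field, and $\Omega$ is a Fermi sea for each.

(b) $\chi(x)$ anticommutes with $\phi^\#(y)$ for $x>y$, as one sees by translating to $y<0<x$.

(c) For $x<0$, $\chi(x)=\phi(x)-i\eta(t=-x)$ is built from the molecular operators and $\phi^\#(y<0)$. This is because electrons that have left do not affect the future of the molecule.

The jump condition also identifies $\mathcal S_{ab}$ as the Fourier transform of $\langle\{\chi_a(x),\phi_b^\dagger(y)\}\rangle$.

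We first show that, between slowly varying incoming states, the outgoing field acts linearly. Let $\mathcal F$ be the Fock space generated from $\Omega$ by all channels of $\phi$, and let $\Pi$ project on it. Write $\phi[f]=\int\bar f\phi\,dx$ and $f_\ell(x)=\ell^{-1/2}f(x/\ell)$. Let $D_\ell$ be the unitary on $\mathcal F$ that fixes $\Omega$ and implements $f\to f_\ell$. The claim is that every sequence $\ell\to\infty$ has a subsequence along which

$$
D_\ell^\dagger\,\Pi\,\chi_a[f_\ell]\,D_\ell\;\longrightarrow\;\sum_{b\le m}S_{ab}\,\phi_b[f] \tag{4}
$$

weakly on $\mathcal F$, for all $f\in L^2$ and $a\le m$. The left side has norm at most $\|f\|$, so a subsequence converges to some translation-covariant field $X_a[f]$. We identify $X$ in three steps.

The first step is that a fixed molecular operator is a spectator for slow electrons. Let $E$ be a molecular operator, $\mu=\Pi E\Pi$, and $P$ a polynomial in smeared $\phi^\#$. Take $E$ and $P$ of definite parity, and put $P_\ell=D_\ell PD_\ell^\dagger$. With $[\cdot,\cdot\}$ the graded commutator,

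$$
\|[\mu,P_\ell\}\Omega\|\to0. \tag{5}
$$

To see this, note that polynomials in $\phi^\#(x<0)$ generate a dense subspace of $\mathcal F$. This is the Reeh–Schlieder property, which holds because a nonzero function with one-sided spectrum cannot vanish on a half-line. Choose such a polynomial $P'$, of the same parity as $P$, so that $R=P-P'$ obeys $\|R\Omega\|<\delta$. Since $[\mu,P'_\ell\}=0$,

$$
\|[\mu,P_\ell\}\Omega\|\le\|\mu\|\delta+\|R_\ell\,\mu\Omega\| .
$$

For every fixed $\xi\in\mathcal F$ we have $\|R_\ell\xi\|\to\|R\Omega\|\,\|\xi\|$. For polynomial $\xi$ this is Wick's theorem, since contractions between fixed and dilated fields tend to zero. It extends to all $\xi$ because $\|R_\ell\|$ is constant. The upper limit in Eq. (5) is thus at most $2\|\mu\|\delta$, and $\delta$ is arbitrary.

The second step is that $\{X[f],\phi^\#[g]\}=0$ whenever $f$ and $g$ lie on opposite sides of a point. By covariance the point can be taken to be $0$. If $f$ is on the right, use (b). If $f$ is on the left, (c) gives a finite expansion

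$$
\chi[f_\ell]=\sum_k y_{k,\ell}E_k .
$$

The $E_k$ are a fixed basis of molecular operators of definite parity. The $y_{k,\ell}$ belong to the algebra of $\phi^\#(x<0)$, and are bounded uniformly in $\ell$ because the molecular algebra is finite dimensional. Hence

$$
\{\Pi\chi[f_\ell]\Pi,\phi^\#[g_\ell]\}P_\ell\Omega=\sum_k y_{k,\ell}\,[\mu_k,\phi^\#[g_\ell]\}P_\ell\Omega .
$$

This tends to zero by Eq. (5), applied to $P$ and to $\phi^\#[g]P$.

The third step follows an idea of Powers [8]. Cut the line into short intervals, and let $f_j,g_j,h_j$ be the pieces of three test functions. By the second step only coinciding pieces contribute to the double commutator, so

$$
\big\|[\{X[f],\phi^\#[g]\},\phi^\#[h]]\big\|\le4\sum_j\|f_j\|\|g_j\|\|h_j\|\le4\|f\|\|g\|\max_j\|h_j\| .
$$

The right side vanishes as the intervals shrink. The fields act irreducibly on $\mathcal F$, so $\{X_a[f],\phi_b^\#[g]\}$ is a number, equal to its expectation in $\Omega$. Charge conservation leaves only $\phi_b^\dagger$ with $b\le m$. The resulting kernel is bounded on $L^2$, local and translation invariant. It is therefore a constant $S_{ab}$, and by construction it is the weak limit of $\mathcal S_{ab}(\varepsilon/\ell)$. Finally, $X-S\phi$ is odd and anticommutes with all fields, so it vanishes. This proves Eq. (4).

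We next find an $m$-electron state whose scattering is fixed by the charge alone. It has one electron in each channel, all in the Lorentzian wave packet of Ref. [9], $f(x)=\pi^{-1/2}/(1-ix)$:

$$
|{\rm in}\rangle=\phi_1[f_\ell]^\dagger\cdots\phi_m[f_\ell]^\dagger\Omega=(4\pi\ell)^{m/2}e^{-\ell H}\phi_1^\dagger(0)\cdots\phi_m^\dagger(0)\Omega .
$$

Define $|{\rm out}\rangle$ in the same way from $\chi$. Both are unit vectors, and we claim that

$$
\lim_{\ell\to\infty}\langle{\rm out}|{\rm in}\rangle=z. \tag{6}
$$

The proof is a large gauge transformation in imaginary time, related to Korshunov's instanton and to Oshikawa's flux insertion [10].

At temperature $T$ the free lead propagator is $\gamma(w-w')$, where $w=\tau-ix$ and $\gamma(w)=T/(2\sin\pi Tw)$. Fix $\zeta>0$, put $u=\ell(1-i\zeta)$, and for $T<1/(2\ell)$ consider

$$
F=\gamma(2u)^{-m}\Big\langle\mathcal T\prod_{a\le m}\psi_a(\zeta\ell,\ell)\,\psi_a^\dagger(-\zeta\ell,-\ell)\Big\rangle ,
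$$

where the arguments are $(x,\tau)$. Integrating out the leads gives each channel the weight $\exp\iint\bar\eta_a(\tau)\gamma(\tau-\tau')\eta_a(\tau')$. Each inserted pair, divided by $\gamma(2u)$, becomes

$$
1-\iint\bar\eta_a(\tau)K(\tau,\tau')\eta_a(\tau'),\qquad K=\frac{\gamma(\tau+u)\gamma(u-\tau')}{\gamma(2u)} .
$$

Since $K$ has rank one, this Grassmann factor equals $\exp(-\iint\bar\eta_aK\eta_a)$. The identity $\sin(A+c)\sin(B-c)+\sin2c\,\sin(A-B)=\sin(A-c)\sin(B+c)$ then gives

$$
\gamma(\tau-\tau')-K(\tau,\tau')=\gamma(\tau-\tau')\frac{b(\tau)}{b(\tau')},\qquad b(\tau)=\frac{\sin\pi T(\tau-u)}{\sin\pi T(\tau+u)} .
$$

In the hybridization expansion, each event that raises $N$ thus acquires a factor $b$, and each event that lowers $N$ a factor $1/b$. Their product is $\exp\int\ln b\,dN$. Integrate by parts. The boundary term drops out, because $\ln b$ changes by $-2\pi i$ over a period and $N$ is an integer. We obtain the exact relation [11]

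$$
F=\Big\langle\mathcal T\exp\int p(\tau)N(\tau)\,d\tau\Big\rangle,\qquad p=-b'/b. \tag{7}
$$

Now let $T\to0$. Then $p\to2u/(u^2-\tau^2)$ in $L^1$, and $\int p\,d\tau=2\pi i$. Expand the exponential. Its $n$th term is bounded by $(\|N\|\int|p|)^n/n!$, independently of $\ell$. After rescaling $\tau\to\ell\tau$, each propagator between two factors of $N$ tends strongly to $\Pi_0$ as $\ell\to\infty$. Dominated convergence gives $F\to z$.

On the other hand, the definition of $F$ at $T=0$ reads

$$
F=(1-i\zeta)^m\langle{\rm out}|e^{2i\zeta\ell H}|{\rm in}\rangle .
$$

This equals $\langle{\rm out}|{\rm in}\rangle+O(\zeta)$ uniformly in $\ell$, because $\|\ell H|{\rm in}\rangle\|$ is independent of $\ell$. Letting $\zeta\to0$ last proves Eq. (6).

Equation (2) follows by turning $|{\rm in}\rangle$ into $|{\rm out}\rangle$ one electron at a time. The operators $A_j=\phi_j[f_\ell]+{\rm h.c.}$ and $B_j=\chi_j[f_\ell]+{\rm h.c.}$ are Hermitian and unitary. Define unit vectors

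$$
v_j=B_1\cdots B_j\Phi_j,\qquad\Phi_j=A_{j+1}\cdots A_m\Omega .
$$

Then $v_0=|{\rm in}\rangle$ and $v_m=|{\rm out}\rangle$. Both $\Phi_j$ and $A_j\Phi_j$ are dilations of fixed vectors in $\mathcal F$, and they differ by one electron in channel $j$. Equation (4) therefore gives

$$
\langle v_j|v_{j-1}\rangle=\langle\Phi_j|B_jA_j|\Phi_j\rangle\to S_{jj}.
$$

The angle $\arccos{\rm Re}\langle v|v'\rangle$ is the distance on the unit sphere. Its triangle inequality and Eq. (6) yield Eq. (2) for $U=V=1$. For general $U$ and $V$, build the chain from $V^\dagger\phi$ and $U^\dagger\chi$. This replaces $S$ by $U^\dagger SV$, and multiplies the end vectors by $\det V$ and $\det U$.

To deduce Eq. (3), let $|z|=1$ and take any matrix $M=U\,{\rm diag}(r_j)V^\dagger$ with $r_j\ge0$. Call the angles on the left of Eq. (2) $\theta_j$, and write $z\det(U^\dagger V)=e^{i\alpha}$ with $|\alpha|\le\pi$. Since $\sum\theta_j\ge|\alpha|$, we can choose $|\alpha_j|\le\theta_j$ with $\sum\alpha_j=\alpha$. The unitary $S'=U\,{\rm diag}(e^{i\alpha_j})V^\dagger$ has determinant $z$, and

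$$
{\rm Re\,Tr}\,M^\dagger S=\sum_j r_j\cos\theta_j\le\sum_j r_j\cos\alpha_j={\rm Re\,Tr}\,M^\dagger S' .
$$

No hyperplane separates $S$ from the compact convex set in Eq. (3), so $S$ belongs to it.

We now turn to conduction. Let the device be spin symmetric with $Q$ electrons, so that $N=N_\uparrow$ and $q=Q/2$, and let $N_\uparrow$ be sharp. The contacts define width matrices $\Gamma_{l,r}=W_{l,r}^\dagger W_{l,r}$, which need not commute. Only $m={\rm rank}(\Gamma_l+\Gamma_r)$ combinations of lead channels per spin couple to the molecule. Choose them to diagonalize the projector on the left lead, compressed to the range of $W$. Its eigenvalues $\lambda_j\in[0,1]$ solve $\Gamma_lv=\lambda(\Gamma_l+\Gamma_r)v$. The corresponding left channels are $\sqrt{\lambda_j}\,\psi_j+\sqrt{1-\lambda_j}\,o_j$, where the $o_j$ are decoupled free fields [12].

The particle current from the left lead is its incoming density minus its outgoing density. With spin sums implied and $\kappa_j=4\lambda_j(1-\lambda_j)$,

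$$
I=\sum_j\lambda_j(\phi_j^\dagger\phi_j-\chi_j^\dagger\chi_j)+\tfrac12\sum_j\sqrt{\kappa_j}\,\big[o_j^\dagger(\phi_j-\chi_j)+{\rm h.c.}\big].
$$

The dissipative Kubo conductance at $T=0$ is $G(\omega)=(e^2/2\omega)\int dt\,e^{i\omega t}\langle I(t)I(0)\rangle$. The two sums in $I$ are uncorrelated, since only the second contains the free fields $o_j$. The first sum contributes a nonnegative amount. In the second, the correlator factorizes, and $\phi_j-\chi_j$ has spectral function $2-2\,{\rm Re}\,\mathcal S_{jj}$. Thus

$$
G(\omega)\ge G_0\sum_j\frac{\kappa_j}{2}\int_{-\omega}^{\omega}\frac{d\varepsilon}{2\omega}\,[1-{\rm Re}\,\mathcal S_{jj}(\varepsilon)]. \tag{8}
$$

Put $\omega=1/\ell$ and apply Eq. (2) with $U=V=1$. With $\|q\|$ the distance from $q$ to the nearest integer, every zero-frequency limit $G$ obeys

$$
G\ge G_0\min\Big\{\sum_j\kappa_j\sin^2\delta_j:\ \delta_j\ge0,\ \sum_j\delta_j=\pi\|q\|\Big\}. \tag{9}
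$$

This is the best possible bound in terms of the contacts and $q$ modulo 1. Indeed, the noninteracting molecule $H_{\rm mol}=\pm\frac12\sum_j\cot\delta_j\,\eta_j^\dagger\eta_j$ has $S={\rm diag}(e^{\pm2i\delta_j})$, $q\equiv\pm\sum_j\delta_j/\pi$, and Landauer conductance $G_0\sum_j\kappa_j\sin^2\delta_j$. The value $\delta_j=0$ is reached as a limit. Interactions therefore never push $G$ below the least value available to independent electrons with the same contacts and fractional charge.

For proportional contacts all $\lambda_j$ are equal. The first sum in $I$ is then a displacement current, which the usual symmetrization [12] removes, and Eq. (8) becomes an equality. The minimum in Eq. (9) occurs at equal angles, because $\sin^2\delta+\sin^2\delta'=1-\cos(\delta+\delta')\cos(\delta-\delta')$ and $\delta+\delta'\le\pi/2$. Repeating the argument with $U=-1$ gives an upper bound as well:

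$$
m\sin^2\frac{\pi\|q\|}{m}\le\frac{G}{\kappa G_0}\le m\cos^2\frac{\pi\|q+m/2\|}{m}. \tag{10}
$$

Equation (10) also covers identical electrodes with atomic structure that couple identically to the interacting orbitals. Include any finite number of noninteracting electrode layers in $H_{\rm mol}$. One combination of the two electrodes decouples, with a unitary Fermi-level matrix $S_0$ and charge $q_0$, where $\det S_0=e^{2\pi iq_0}$. The symmetrized current is $\frac12(o_{\rm in}^\dagger\phi-o_{\rm out}^\dagger\chi+{\rm h.c.})$, and the same factorization gives $G=\frac12G_0\,{\rm Re\,Tr}(1-S_0^\dagger S)$. Apply Eq. (2) with $U=\pm S_0V$, choosing $V$ to contain a basis of the kernel of $S-S_0$. For the upper sign those channels contribute zero angle. For the upper bound, reverse the sign on the remaining channels only. The result is Eq. (10) with $\kappa=1$, with $q$ the excess charge per spin in the scattering region, and with $m$ at most the number of interacting orbitals, which bounds the rank of $S-S_0$.

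For C₆₀ we retain the three $t_{1u}$ LUMO orbitals, as in Ref. [6]. All three are odd under inversion, so an inversion-symmetric junction couples them identically to both electrodes, up to a sign, for any orientation of the cage. Let $\Delta\in[0,1]$ be the distance from $Q$ to the nearest even integer. Equation (10) becomes

$$
3\sin^2\frac{\pi\Delta}{6}\le\frac{G}{G_0}\le3\cos^2\frac{\pi(1-\Delta)}{6}. \tag{11}
$$

Three transferred electrons therefore guarantee $G\ge\frac34G_0$, for any level splitting, charging energy, exchange or vibronic coupling. The constant is attained by a three-channel molecule with one additional inert filled orbital. We do not claim that it is attained within the $t_{1u}$ shell alone.

Equation (11) also restricts switching. To bring $G$ down to $0.11G_0$, one twentieth of the on-state value of Ref. [1], a gate must move $Q$ to within $0.37$ of an even integer. Away from such values, the current can be suppressed this far only if $N_\uparrow$ ceases to be sharp. That exception is real: a decoupled orbital holding one free spin has $Q=1$ and $G=0$, in agreement with Eq. (2) because $z=1$.

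Our results also provide a test for many-body calculations. Let $s_j$ be the singular values of $S$, so that $1-s_j^2$ are probabilities of inelastic scattering. Choosing the singular vectors for $U$ and $V$ gives, for a sharp charge and $\det S\ne0$,

$$
\big|\arg\,(e^{-2\pi iq}\det S)\big|\le\sum_j\arccos s_j . \tag{12}
$$

Elastic scattering returns the usual sum rule modulo integers [2,4], and any violation requires a definite amount of inelastic scattering.

The three fixed points of Ref. [6] at $Q=3$ have $G/G_0=3$, $3/2$ and $3/(1+\sqrt5)\approx0.93$, all within Eq. (11). At the last of these, $S\approx0.382$ times the identity while $z=-1$. The ordinary sum rule then misses the phase by $\pi$, whereas Eq. (12) holds as $\pi\le3.54$. For the $k$-channel spin-½ Kondo fixed point, $m=k$ and $z=-1$, so Eq. (2) requires $S\le\cos(\pi/k)$. The known value $\cos[2\pi/(k+2)]/\cos[\pi/(k+2)]$ [5] saturates this at $k=2$.

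In summary, the transferred charge confines the Fermi-level scattering matrix of any interacting molecule to an explicit convex set, and this fixes an optimal minimum conductance. Conduction by charge transfer, computed for one device in Ref. [1], thus holds for all interactions that leave the charge sharp, including those that destroy the Fermi liquid. The bounds concern linear response with $T\to0$ taken before $\omega\to0$. They do not determine the temperature below which this regime sets in, and the condition they give for switching off is necessary rather than sufficient.

**References and notes**

[1] J. Taylor, H. Guo and J. Wang, arXiv:cond-mat/0007176.

[2] J. S. Langer and V. Ambegaokar, Phys. Rev. **121**, 1090 (1961); D. C. Langreth, Phys. Rev. **150**, 516 (1966); A. Yoshimori and A. Zawadowski, J. Phys. C **15**, 5241 (1982).

[3] S. Kirchner, J. Kroha and E. Scheer, arXiv:cond-mat/0010103; H. Mera and Y. M. Niquet, Phys. Rev. Lett. **105**, 216408 (2010); P. Tröster, P. Schmitteckert and F. Evers, arXiv:1106.3669.

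[4] D. E. Logan, A. P. Tucker and M. R. Galpin, arXiv:1405.7297; O. J. Curtin, Y. Nishikawa, A. C. Hewson and D. J. G. Crow, J. Phys. Commun. **2**, 031001 (2018); G. G. Blesio, L. O. Manuel, P. Roura-Bas and A. A. Aligia, arXiv:1805.11518.

[5] I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993); O. Parcollet, A. Georges, G. Kotliar and A. Sengupta, Phys. Rev. B **58**, 3794 (1998); A. K. Mitchell, D. E. Logan and H. R. Krishnamurthy, arXiv:1103.5038.

[6] L. De Leo and M. Fabrizio, arXiv:cond-mat/0501270.

[7] Equation (1) is a bounded perturbation of a quadratic Hamiltonian. Its dynamics and thermal states are defined by convergent Dyson series, and the $T\to0$ limit points of those states are ground states. See O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Secs. 5.3 and 5.4.

[8] R. T. Powers, Commun. Math. Phys. **4**, 145 (1967).

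[9] L. S. Levitov, H. Lee and G. B. Lesovik, J. Math. Phys. **37**, 4845 (1996); J. Keeling, I. Klich and L. S. Levitov, Phys. Rev. Lett. **97**, 116403 (2006).

[10] S. E. Korshunov, JETP Lett. **45**, 434 (1987); M. Oshikawa, Phys. Rev. Lett. **84**, 3370 (2000).

[11] No anomalous term arises in the wide-band limit. With a smooth band cutoff, the rescaling by $b$ is exact. The cutoff versions of $-K$ and of $\gamma(\tau-\tau')[b(\tau)/b(\tau')-1]$ converge in $L^1$ to the same bounded kernel. Since $\eta$ is bounded, the expansions in these kernels converge uniformly in the cutoff. As $T\to0$, correlators at fixed imaginary times converge to those of $\Omega$ by Vitali's theorem. For $F$, first smear the fields; the lead integration shows that the correlator is equicontinuous in their positions away from $x=0$.

[12] This generalizes the rotation of L. I. Glazman and M. E. Raikh, JETP Lett. **47**, 452 (1988). For proportional contacts, see Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992), and, at finite frequency, M. Sindel, W. Hofstetter, J. von Delft and M. Kindermann, Phys. Rev. Lett. **94**, 196602 (2005).
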